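\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\vol}{vol}
\let\eps=\varepsilon

\title{Which networks normalize?\\ Bootstrap percolation with inhibition on general graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In bootstrap percolation with inhibition, a vertex becomes active once it has received $k$ more excitatory than inhibitory signals. Einarsson, Lengler, Mousset, Panagiotou and Steger discovered that on Erd\H{o}s--R\'enyi graphs with exponential transmission delays this process normalizes its input: if the activity spreads at all, it stops at a density $\rho$ that does not depend on the starting set.

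We characterize the networks on which this happens robustly, among all those whose average degree $d$ tends to infinity and whose maximum degree is $O(d)$. If connections are random, with arbitrary symmetric probabilities bounded away from one, then normalization holds, and survives the deletion of any $o(nd)$ edges, if and only if the network has no dense, almost isolated communities. A deterministic graph and all its subgraphs with $\Omega(nd)$ edges normalize if and only if it has $o(nd^3)$ four-cycles. We also give a sufficient condition for arbitrary degree sequences, which holds whenever the connection probabilities tend to zero. The input may be placed and timed arbitrarily. As an application, a local stimulus on a long-range spatial network of any size, in dimension at least two, activates a fraction $\rho+o(1)$ of all vertices.
\end{abstract}

\section{Introduction}

In \emph{bootstrap percolation}, some vertices of a graph are declared active, and every vertex with at least $k$ active neighbors becomes active in turn. The model goes back to Chalupa, Leath and Reich~\cite{CLR}. Janson, {\L}uczak, Turova and Vallier~\cite{JLTV} showed that on $G_{n,p}$ there is a critical size of the starting set, below which very little happens and above which almost every vertex is activated. The process has also been studied on networks with an underlying geometry~\cite{FS,KL}, in part as a model of neuronal cultures~\cite{TE}, and with two competing kinds of activity~\cite{GLT}.

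Neural circuits, in contrast, respond to stimuli of very different strengths with a similar, intermediate level of activity. This is known as \emph{normalization}~\cite{CH}. Einarsson, Lengler, Mousset, Panagiotou and Steger~\cite{ELMPS} found a simple mechanism for it. They made some vertices inhibitory and gave each edge an exponentially distributed delay. On $G_{n,p}$, they proved that every supercritical starting set of size $o(n)$ then leads to the same final density $\rho$, which is the probability that a biased random walk ever reaches $k$. Karbasi, Lengler and Steger~\cite{KLS} extended this to networks on which the process is explosive, including Chung--Lu graphs with exponent between $2$ and $3$. To our knowledge, theirs is the most general result so far.

If this mechanism is to explain normalization in real networks, it should not depend much on the wiring. There is a reason to doubt that it is so general. All signals sent by a vertex carry the same sign, and this sign influences when the next signals are sent. The signals arriving at a vertex therefore need not resemble a random walk. In an explosive process the difficulty does not arise, because the network passes from silence to saturation before a typical vertex has heard anything. On a general graph, however, or with an input that is spread over time, different regions can ignite at very different moments, and a vertex may listen to a few neighbors for a long time. The process is also not monotone, so the usual comparison arguments are unavailable.

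In this paper we prove normalization from the structure of the network alone, without any assumption on how the activity spreads. We also show that our conditions are necessary for robust normalization when the maximum degree is comparable to the average degree.

\subsection{Model and results}

Fix an integer $k\ge1$ and constants $\tau\in(0,1)$ and $\gamma>0$. We work in the regime where inhibition dominates, that is,
\[
\theta:=\frac{\gamma\tau}{1-\tau}>1,\qquad\text{and we put}\qquad \rho:=\theta^{-k}.
\]
A \emph{network} is a set $V$ of $n$ vertices with symmetric edge weights $0\le p_{uv}\le\min\{1,1/\gamma\}$, where $p_{vv}=0$. Independently, each vertex $u$ is inhibitory ($\sigma_u=-1$) with probability $\tau$ and excitatory ($\sigma_u=+1$) otherwise. Given the signs, each arc $u\to v$ is present independently, with probability $p_{uv}$ if $u$ is excitatory and $\gamma p_{uv}$ if it is inhibitory. When $u$ becomes active, it sends the signal $\sigma_u$ along each outgoing arc, and these signals arrive after independent $\mathrm{Exp}(1)$ delays. A vertex becomes active, forever, when the sum of the signals it has received reaches $k$.

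An \emph{input} is a deterministic set $S\subseteq V$ with a time for each of its vertices, at which that vertex is activated unless it is already active. We write $A$ for the final active set. The asynchronous model of~\cite{ELMPS} is the case where $p_{uv}=p$ and all input times are zero. A deterministic \emph{graph} is the case where $\gamma=1$ and $p_{uv}\in\{0,1\}$.

Let $d_v=\sum_up_{uv}$ be the degree of $v$, and let $d$ and $\Delta$ be the average and maximum degree. We always consider sequences of networks with $d\to\infty$. For $X,Y\subseteq V$ put
\[
\vol(X)=\sum_{v\in X}d_v,\qquad \pi(X)=\frac{\vol(X)}{nd},\qquad Q(X,Y)=\frac1{nd}\sum_{u\in X,\,v\in Y}p_{uv}.
\]
We say that the sequence \emph{normalizes} if, for every sequence of inputs with $\pi(S)\to0$, there are random sets $R\subseteq V$ such that
\begin{equation}\label{eq:def}
Q(R,V\setminus R)\to0,\qquad \pi(A\setminus R)\to0,\qquad \pi(A\cap W)-\rho\,\pi(R\cap W)\to0
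\end{equation}
in probability, for every sequence of deterministic sets $W\subseteq V$.

Thus the region $R$ reached by the activity has a negligible boundary, and the active density is $\rho$ inside it and $0$ outside. In particular, $\pi(A)\le\rho+o(1)$ asymptotically almost surely (a.a.s.). If the conductance of the network is bounded away from zero, then a.a.s.\ $\pi(A)$ is within $o(1)$ of $0$ or of $\rho$. When all degrees are $\Omega(d)$, one may replace $\pi$ in~\eqref{eq:def} by the uniform measure.

Let $P(u,v)=p_{uv}/d_u$ be the transition matrix of the random walk on the network, and set
\[
\omega_j=\sum_v\pi(v)\max_w\sum_xP^j(v,x)\,p_{xw}.
\]
This measures how much of the distribution of the walk after $j$ steps is adjacent to a single vertex. By stationarity, $\omega_j$ is non-increasing in $j$. We call the networks \emph{noisy} if $\gamma p_{uv}\le1-c$ for all $u,v$ and some constant $c>0$.

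\begin{theorem}\label{thm:escape}
Every sequence of noisy networks with
\begin{equation}\label{eq:escape}
\lim_{j\to\infty}\limsup_{n\to\infty}\omega_j=0
\end{equation}
normalizes.
\end{theorem}

Since $\omega_j\le\max p_{uv}$, both hypotheses hold whenever $\max p_{uv}\to0$, whatever the degree sequence or the geometry. Condition~\eqref{eq:escape} also allows spatial networks in which nearby vertices are connected with constant probability.

For networks with $\Delta=O(d)$ we identify the obstruction exactly. We say that the sequence \emph{has dense communities} if, along some subsequence, there are disjoint sets $V_1,V_2,\ldots\subseteq V$ with
\[
\max_i\vol(V_i)=O(d^2),\qquad \sum_i\pi(V_i)=\Omega(1),\qquad \sum_iQ(V_i,V\setminus V_i)=o(1).
\]
For a regular network, this says that a constant fraction of the vertices lie in almost isolated sets of size $O(d)$.

\begin{theorem}\label{thm:communities}
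For a sequence of noisy networks with $\Delta=O(d)$, the following are equivalent.
\begin{enumerate}[(i)]
\item It has no dense communities.
\item It normalizes, and so does every sequence obtained from it by deleting edges of total weight $o(nd)$.
\end{enumerate}
\end{theorem}

In general these theorems do not say which region is reached. For spatial networks we can determine this as well.

\begin{theorem}\label{thm:torus}
Fix $m\ge2$ and $p\in(0,1]$ with $\gamma p<1$. Let $V=(\mathbb Z/N\mathbb Z)^m$, and let $p_{uv}=p$ if $0<\|u-v\|_\infty\le r$ and $p_{uv}=0$ otherwise, where $r\to\infty$ and $N/r\to\infty$. Suppose that $|S|=o(n)$ and that the number of input vertices in some ball of radius $r$ tends to infinity. Then a.a.s.\ $|A|=(\rho+o(1))n$.
\end{theorem}

There is no upper bound on $N$ in terms of $r$, so the activity may take arbitrarily long to cross the torus.

Our last result concerns deterministic graphs, where only the signs and the delays are random.

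\begin{theorem}\label{thm:graphs}
For a sequence of graphs with $\Delta=O(d)$, the following are equivalent.
\begin{enumerate}[(i)]
\item The number of four-cycles is $o(nd^3)$.
\item It normalizes, and so does every sequence of spanning subgraphs with $\Omega(nd)$ edges.
\end{enumerate}
\end{theorem}

Such graphs always have $O(nd^3)$ four-cycles, so (i) excludes only the largest possible order of magnitude. It holds for hypercubes, for all regular graphs with codegrees $o(d)$, and for all regular graphs with $d=o(n)$ whose non-trivial eigenvalues are $o(d)$.

In both equivalences, the proof of necessity deletes edges and uses an input given in two batches. We do not claim that the conditions are necessary without these freedoms. Dense, weakly connected pieces are also the only obstruction in a different problem, the uniqueness of the giant component in transitive graphs, by a theorem of Easo and Hutchcroft~\cite{EH}.

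\subsection{Outline}

If the signals arriving at a vertex $v$ formed a random walk $Z_v$, then $\theta^{Z_v}$ would be a martingale and $v$ would be activated with probability $\rho$. As observed in~\cite{ELMPS}, this is nearly true once many signals are on their way to $v$. Our task is to control the period before that.

We first show that the average of $\theta^{Z_v}$ over a spread-out set of vertices, counting only their early signals, stays close to $1$ \emph{at all times simultaneously}. This does not suffice, since the early period of each vertex could end at a moment that depends on its own signals. We therefore prove that neighboring vertices leave this period at essentially the same time. The argument is a double count, and it is here that we use the symmetry of the network. Inserting the common time into the uniform estimate gives normalization, although we know nothing else about that time.

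Section~\ref{sec:prelim} sets up the notation, and Section~\ref{sec:general} carries out this plan. Theorems~\ref{thm:escape}--\ref{thm:torus} are proved in Section~\ref{sec:noisy}, and Theorem~\ref{thm:graphs} in Section~\ref{sec:graphs}.

\section{Preliminaries and Definitions}\label{sec:prelim}

Implicit constants may depend on $k,\tau,\gamma$, and vertices of degree zero are ignored. A \emph{random vertex} has law $\pi$ and a \emph{random edge} $(u,v)$ has law $Q$. They are always independent of the process. Note that $(v,u)$ is again a random edge. We have $\sum_v\pi(v)/d_v\le1/d$ and $\pi\{v:d_v<\eps d\}\le\eps$. Since $P^\ell(x,v)\le\sum_yP^{\ell-1}(x,y)/d_y$, we also have
\begin{equation}\label{eq:atoms}
\sum_x\pi(x)\sum_vP^\ell(x,v)^2\le1/d\qquad\text{for all }\ell\ge1.
\end{equation}
We write $p_w$ for the function $v\mapsto p_{vw}$, so that $\omega_j=\sum_v\pi(v)\max_wP^jp_w(v)$.

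\subsection{Exposing the percolation process}

For a fixed network, almost surely a sufficiently small shift of the input times does not change $A$. We may therefore assume that these times are positive and distinct. Then almost surely no two activations, and no two arrivals of signals, are simultaneous. Let $t_v\in(0,\infty]$ be the activation time of $v$, and let $A_t$ be the active set at time $t$.

We reveal the sign and the outgoing arcs of a vertex when it is activated, and a delay when its signal arrives. The sign and arcs of a newly activated vertex then have their original law, and each \emph{pending} signal (sent but not yet received) arrives at rate one. Martingales refer to this filtration unless we say otherwise.

Let $N_v^\pm(t)$ be the numbers of active excitatory and inhibitory in-neighbors of $v$ at time $t$. Let $J_v^\pm(t)$ be the numbers of signals of each sign that $v$ has received, where we continue to count after $t_v$. Put
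\[
N_v=N_v^++N_v^-,\qquad Z_v=J_v^+-J_v^-,\qquad \Lambda_v(t)=\sum_{w\in A_t}p_{wv}.
\]
A newly activated vertex $w$ has an arc to $v$ with probability $\kappa p_{wv}$, where $\kappa=1-\tau+\gamma\tau$. Given this, it is excitatory with probability
\[
\beta:=\frac1{1+\theta}<\frac12 .
\]
Hence the signs of the active in-neighbors of $v$, \emph{in order of activation}, form an initial segment of an i.i.d.\ sequence. We write $b_m(v)\sim\mathrm{Bin}(m,\beta)$ for the number of positive signs among its first $m$ terms. Observe that
\begin{equation}\label{eq:mean}
\beta\theta+(1-\beta)\theta^{-1}=1.
\end{equation}

The \emph{$L$-signals} of $v$ are the signals sent to it by its first $L$ active in-neighbors, where $L\le\infty$. We write $Z_v^L(t)$ for the sum of those that have arrived by time $t$. It is zero for $t\le0$.

\subsection{Late signals}

On any network, a vertex that has received many signals is unlikely to be activated later. The proof adapts the argument used for $G_{n,p}$ in~\cite{ELMPS}. Put $a=(1-2\beta)/8$.

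\begin{lemma}\label{lem:late}
Let $v\in V$, $L\le\infty$ and $K\ge1$. With probability $1-O(e^{-\Omega(K)})$, for every $j\ge K$ the first $j$ arriving $L$-signals of $v$, if there are that many, have sum at most $-aj$.
\end{lemma}

\begin{proof}
Let $y_i$ be the number of excitatory signals among the first $i$ arriving $L$-signals. Let $q_i$ be the proportion of excitatory ones among those pending just before the $i$-th arrival. Then $M_i=y_i-\sum_{l\le i}q_l$, kept constant after the last arrival, is a martingale with increments bounded by one.

Fix $j\ge2/a$. By the Azuma and Chernoff inequalities, with probability $1-O(e^{-\Omega(j)})$ we have $|M_i|\le aj/2$ for all $i\le j$, and $b_m(v)\le(\beta+a)m$ for all $m\ge aj$. Assume this, and that at least $j$ signals arrive. Let $i\le j$ be the largest index with $i\le aj$ or $y_i\le(\beta+a)i$. For $i<l<j$ there is some $m>l$ with
\[
q_{l+1}=\frac{b_m(v)-y_l}{m-l}\le\beta+a .
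\]
Thus $y_j\le y_i+1+(\beta+a)(j-i)+aj\le(\beta+3a)j+1$, which gives $2y_j-j\le-aj$. A union bound over $j$ finishes the proof.
\end{proof}

\subsection{Phases of percolation at a vertex}

We attach four times to each vertex $v$. Each is $\infty$ if the event in question never happens.
\begin{itemize}
\item $T_v^L$ is the first time at which $N_v\ge L$. It separates the \emph{initial phase} of $v$ from its \emph{end phase}.
\item $C_v^L$ is the first time $t\le T_v^L$ at which $N_v^+(t)-J_v^-(t)\ge k$. At this time the pending excitatory signals would suffice to activate $v$.
\item $D_v$ is the first time at which the sum of $p_{wv}$ over all active excitatory $w$ is at least $4k$.
\item $U_v^\eta$ is the first time at which $\Lambda_v\ge\eta d_v$.
\end{itemize}
No $L$-signals are sent after $T_v^L$, so
\begin{equation}\label{eq:beforeC}
Z_v^L(t)<k\qquad\text{for all }t<C_v^L.
\end{equation}
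Optional stopping, applied to the sequence of activations, gives
\begin{equation}\label{eq:wald}
\EE\Lambda_v(T_v^L)\le L/\kappa\qquad\text{and}\qquad \EE\Lambda_v(D_v)\le(4k+1)/(1-\tau).
\end{equation}
By Markov's inequality, a random vertex $v$ therefore satisfies
\begin{equation}\label{eq:Ulate}
\Pr\big[U_v^\eta<\max\{T_v^L,D_v\}\big]=O\big(L/(\eta d)\big).
\end{equation}
For random times $X,X'\in[0,\infty]$ we write $X\preceq X'$ if $\Pr[X>X'+s]\to0$ for every fixed $s>0$. This relation is transitive.

\section{Percolation on an Arbitrary Network}\label{sec:general}

\subsection{Initial phase}

The process $\theta^{Z_v^L}$ is not a martingale. We nevertheless get a maximal inequality for its averages, by splitting it into parts that decay at fixed rates.

\begin{lemma}\label{lem:initial}
For all integers $L,\ell\ge1$ and every $W\subseteq V$,
\[
\sum_x\pi(x)\,\EE\sup_t\Big|\sum_{v\in W}P^\ell(x,v)\big(\theta^{Z_v^L(t)}-1\big)\Big|^2=O_L(1/d+\omega_{2\ell}).
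\]
\end{lemma}

\begin{proof}
Define coefficients $f_{v,i}(t)=O_L(1)$ by the polynomial identity
\[
\sum_{i=0}^Lf_{v,i}(t)z^i=\theta^{Z_v^L(t)}\prod_u\big(\theta^{\sigma_u}+z(1-\theta^{\sigma_u})\big),
\]
where $u$ runs over the senders of the $L$-signals of $v$ that are pending at time $t$. At $z=1$ the polynomial equals $\theta^{Z_v^L(t)}$.

When a new $L$-signal is sent, the polynomial is multiplied by a factor of mean one, by~\eqref{eq:mean}. When the signal from $u$ arrives, its factor loses the term $z(1-\theta^{\sigma_u})$. Each pending signal arrives at rate one, so the drift of the polynomial is obtained by applying $-z\,\partial/\partial z$ to it. Hence $f_{v,i}(t)+i\int_0^tf_{v,i}$ is a martingale.

Fix $x$ and $i$, write $\mu=P^\ell(x,\cdot)$, and put $F(t)=\sum_{v\in W}\mu(v)(f_{v,i}(t)-f_{v,i}(0))$. Since $f_{v,i}(0)=0$ for $i\ge1$, the process $X(t)=F(t)+i\int_0^tF$ is a martingale starting at zero. Solving for $F$ gives
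\[
F(t)=X(t)-i\int_0^te^{-i(t-t')}X(t')\,dt',
\]
and so $\sup|F|\le2\sup|X|$. By Doob's inequality, it is enough to bound the expected sum of the squared jumps of $X$, averaged over $x$.

If an arrival causes an activation, we treat the two jumps separately, at the cost of a factor two. Arrivals contribute $O_L(\sum_v\mu(v)^2)$. For activations, let $g_w(v)=p_{wv}$ if $w$ is activated at a finite time $t_w\le T_v^L$, and $g_w(v)=0$ otherwise. This function is known before the sign and arcs of $w$ are revealed, and those arcs are independent given the sign. The jump at the activation of $w$ thus has conditional second moment
\[
O_L\Big(\big(P^\ell g_w(x)\big)^2+\sum_v\mu(v)^2g_w(v)\Big).
\]
By reversibility, and since $g_w\le p_w$,
\[
\sum_x\pi(x)\big(P^\ell g_w(x)\big)^2=\sum_v\pi(v)g_w(v)P^{2\ell}g_w(v)\le\sum_v\pi(v)g_w(v)\max_{w'}P^{2\ell}p_{w'}(v).
\]
Now sum over $w$, and use~\eqref{eq:atoms} together with $\EE\sum_wg_w(v)=\EE\Lambda_v(T_v^L)\le L/\kappa$.
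\end{proof}

\subsection{Local explosion}

The next lemma replaces the assumption of a global explosion. As soon as a typical vertex has a chance of being activated, a typical neighbor of it is about to have a positive fraction of active neighbors.

\begin{lemma}\label{lem:flood}
Assume $\pi(S)\to0$, and let $(u,v)$ be a random edge. For all fixed $L\ge k$ and $s>0$,
\[
\lim_{\eta\to0}\limsup_{n\to\infty}\Pr[C_v^L+s<U_u^\eta]=0.
\]
If the networks are noisy, then the same holds with $D_v$ in place of $C_v^L$.
\end{lemma}

\begin{proof}
Write $U_u=U_u^\eta$. Throughout, we intersect all events with $\{v\notin S\}$. The neighbors of $u$ activated up to time $U_u$ have total weight at most $\eta d_u+1$. Therefore
\begin{equation}\label{eq:count}
\Pr[t_v<\infty,\ t_v\le U_u]\le\eta+1/d.
\end{equation}

Using the same signs, arcs and delays, run a second process in which $v$ is never activated, and mark its quantities with a tilde. The facts on sign sequences and~\eqref{eq:wald} hold for it too. The two processes agree before $t_v$, and $t_v$ is the first time at which $\tilde Z_v=k$. This has two consequences. First, \eqref{eq:count} gives
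\begin{equation}\label{eq:count2}
\Pr[t_v<\tilde U_u]\le\eta+1/d.
\end{equation}
Second, if $C_v^L+s<U_u$, then $t_v<U_u$ or $\tilde C_v^L+s<\tilde U_u$, and likewise for $D_v$. By~\eqref{eq:count}, it thus suffices to prove both statements for the second process. Given the signs, its activation times are independent of the arcs into $v$ and of their delays.

Let $\Gamma\ge4L/\beta$, and let $\mathcal H$ be the event that $\tilde N_v^+(t)\ge\beta\tilde N_v(t)/2$ whenever $\tilde N_v(t)\ge\Gamma$. Its probability tends to one as $\Gamma\to\infty$. Condition on everything except the delays into $v$. This determines $\mathcal H$ and $\tilde U_u$, and the signals pending at $v$ still arrive at rate one.

Suppose that $\mathcal H$ holds and $\tilde C_v^L<\infty$. At this stopping time, $v$ needs some number $j\le L$ of further excitatory signals, and at least $j$ are pending. Until $j$ of them have arrived, the number of pending excitatory signals is at least $\max\{1,\tilde N_v^+-L\}$. On $\mathcal H$, this is at least a fraction $1/\Gamma$ of all pending signals. So at each of these $j$ steps, the next signal arrives within time $s/L$ and is excitatory with conditional probability at least $(1-e^{-s/L})/\Gamma$. Consequently $t_v\le\tilde C_v^L+s$ with conditional probability at least $q:=((1-e^{-s/L})/\Gamma)^L$. By~\eqref{eq:count2},
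\[
\Pr[\tilde C_v^L+s<\tilde U_u]\le1-\Pr[\mathcal H]+(\eta+1/d)/q.
\]
Letting $n\to\infty$, then $\eta\to0$, and then $\Gamma\to\infty$ proves the first statement.

For the second, condition on everything except the arcs into $v$ and their delays. Suppose that $\tilde D_v<\infty$ and $\tilde\Lambda_v(\tilde D_v)\le\Gamma$, and consider the vertices active at time $\tilde D_v$. By Chebyshev's inequality, with probability at least $1/2$ at least $k$ of the excitatory ones have an arc to $v$. Independently, none of the inhibitory ones has such an arc with probability at least $e^{-\gamma\Gamma/c}$, because $1-y\ge e^{-y/c}$ for $0\le y\le1-c$. If both events occur, then $\tilde C_v^k\le\tilde D_v$. With~\eqref{eq:wald} we obtain
\[
\Pr[\tilde D_v+s<\tilde U_u]\le O(1/\Gamma)+2e^{\gamma\Gamma/c}\Pr[\tilde C_v^k+s<\tilde U_u],
\]
and we take the limits in the same order.
\end{proof}

Together with~\eqref{eq:Ulate}, this gives the following.

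\begin{corollary}\label{cor:flood}
Assume $\pi(S)\to0$, let $(u,v)$ be a random edge, and fix $L,L'\ge k$. Then $T_u^{L'}\preceq C_v^L$ and $D_u\preceq C_v^L$. If the networks are noisy, then also $T_u^{L'}\preceq D_v$ and $D_u\preceq D_v$.
\end{corollary}

\subsection{End phase}

Given $K>k$ and $L\ge2K$, let $Y_v(t)$ be the process $\theta^{Z_v(t)}$, stopped when $Z_v$ reaches $k$ or when the $K$-th signal arrives. Thus $0<\rho Y_v\le1$. Let $\mathcal B_v$ be the event that $b_L(v)<K+k$, or that the conclusion of Lemma~\ref{lem:late} fails for the $L$-signals or for the $\infty$-signals of $v$.

If $T_v^L<\infty$, then $v$ eventually receives at least $K$ signals. Outside $\mathcal B_v$, either $Z_v$ reaches $k$ within the first $K$ of them, or it never reaches $k$ and $Y_v(\infty)\le\theta^{-aK}$. Hence
\begin{equation}\label{eq:fate}
|\one_A(v)-\rho Y_v(\infty)|\le\theta^{-aK}+\one[\mathcal B_v]\qquad\text{if $v\notin S$ and $T_v^L<\infty$.}
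\end{equation}

\begin{lemma}\label{lem:end}
For every $\eps>0$ there are $K$ and $L$, independent of the network and the input, such that $\theta^{-aK}\le\eps$ and, for every $v$, we have $\Pr[\mathcal B_v]\le\eps$ and
\[
Y_v(\infty)-Y_v(T_v^L)=M_v+H_v.
\]
Here $\EE|H_v|\le\eps$, and the $M_v$ are centered and pairwise uncorrelated, with $\EE M_v^2\le K\theta^{2k}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:late}, the first two bounds hold if $K$ is large and $L$ is large in terms of $K$. Let $H_v$ be the integrated drift of $Y_v$ after $T_v^L$, and let $M_v$ be the final value of the remaining martingale. This martingale has at most $K$ jumps, each of size at most $\theta^k$. It jumps only at arrivals at $v$, so the martingales of different vertices are orthogonal.

Write $\Pi^\pm=N_v^\pm-J_v^\pm$ for the numbers of pending signals. Until $Y_v$ is stopped, its drift is $Y_v(1-1/\theta)(\theta\Pi^+-\Pi^-)$. Between $T_v^L$ and the stopping time we have $N_v\ge L\ge2K$ and $J_v^++J_v^-<K$, and so
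\[
\frac{|\theta\Pi^+-\Pi^-|}{\Pi^++\Pi^-}\le\xi:=2\sup_{m\ge L}\Big|\frac{b_m(v)}{\beta m}-1\Big|+\frac{2\theta K}L.
\]
Signals arrive at rate $\Pi^++\Pi^-$. The expected integral of $|\theta\Pi^+-\Pi^-|$ over this period therefore equals the expected sum of the above ratio, taken just before each of at most $K$ arrivals. Thus $\EE|H_v|\le\theta^kK\,\EE\xi$, which tends to zero as $L\to\infty$ by the strong law of large numbers.
\end{proof}

We now join the two phases. Given $L$ and $s$, call $v$ \emph{synchronized with} a time $\zeta\in[0,\infty]$ if
\[
v\notin S,\qquad C_v^L\ge\zeta-s,\qquad T_v^L\le\zeta+s.
\]
In the next lemma, the times and weights may depend on the entire process.

\begin{lemma}\label{lem:local}
For every $\eps>0$ there are $L>k$ and $s,\Gamma>0$ with the following property. Take any network and input, any $\ell\ge1$ and $W\subseteq V$, and any random times $\zeta_x\in[0,\infty]$ and random weights $e_x\in[0,1]$, for $x\in V$. Let $x$ be a random vertex, and let $v$ have law $P^\ell(x,\cdot)$. Then
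\begin{multline*}
\EE\Big[e_x\big|P^\ell\one_{A\cap W}(x)-\rho\,\one[\zeta_x<\infty]\,P^\ell\one_W(x)\big|\Big]\\
\le\eps+\Gamma\sqrt{1/d+\omega_{2\ell}}+\Gamma\Pr[e_x>0\text{ and $v$ is not synchronized with }\zeta_x].
\end{multline*}
\end{lemma}

\begin{proof}
Take $K$ and $L$ from Lemma~\ref{lem:end} for $\eps/6$, and put $s=\eps/(18L)$. We omit the superscript $L$ from $T_v$ and $C_v$. Note the following fact.
\begin{itemize}
\item[$(*)$] Outside $\mathcal B_v$, if $T_v<\infty=C_v$, then by time $T_v$ the vertex $v$ has received more than $b_L(v)-k\ge K$ signals, and $Z_v$ has not reached $k$.
\end{itemize}
If $v$ is synchronized with $\zeta=\infty$, then $C_v=\infty$. By~\eqref{eq:beforeC} and $(*)$, we then have $\one_A(v)\le\one[\mathcal B_v]$.

Now let $\zeta<\infty$ and $t=\zeta-2s$. For every $v$,
\begin{equation}\label{eq:split}
\one_A(v)-\rho=\big[\one_A(v)-\rho Y_v(\infty)\big]+\rho\big[Y_v(T_v)-\theta^{Z_v^L(t)}\big]+\rho(M_v+H_v)+\rho\big[\theta^{Z_v^L(t)}-1\big].
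\end{equation}
The first two terms are always $O_L(1)$. Suppose that $v$ is synchronized with $\zeta$. Then the first term is bounded by~\eqref{eq:fate}. Let $I_v(t)$ be the number of $L$-signals arriving at $v$ during $(t,t+3s]$. We claim that the second term has absolute value at most
\[
\theta^{-aK}+\one[\mathcal B_v]+I_v(t).
\]
Since $t<C_v$, it is at most one by~\eqref{eq:beforeC}. So assume that $\mathcal B_v$ fails and $I_v(t)=0$. If $T_v\ge t$, then nothing arrives during $(t,T_v]$. In this case $Y_v(T_v)$ and $\theta^{Z_v^L(t)}$ are equal if fewer than $K$ signals have arrived by time $t$, and otherwise both are at most $\theta^{-aK}$. If $T_v<t$, then $C_v=\infty$, and both are at most $\theta^{-aK}$ by $(*)$. This proves the claim.

Fix $x$, write $\mu=P^\ell(x,\cdot)$, and sum over $v\in W$ with weights $\mu(v)$. Whether or not $\zeta_x$ is finite, the absolute value in the statement is at most $O_L(1)$ times the $\mu$-measure of the unsynchronized vertices, plus
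\begin{multline*}
2\theta^{-aK}+\sum_v\mu(v)\big(2\cdot\one[\mathcal B_v]+|H_v|\big)+\Big|\sum_{v\in W}\mu(v)M_v\Big|\\
+\sup_t\sum_v\mu(v)I_v(t)+\sup_t\Big|\sum_{v\in W}\mu(v)\big(\theta^{Z_v^L(t)}-1\big)\Big|.
\end{multline*}
This expression does not involve $\zeta_x$. Its first two terms together have mean at most $5\eps/6$. The third has mean $O_L(\|\mu\|_2)$, where $\|\mu\|_2^2=\sum_v\mu(v)^2$. The $L$-signals of $v$ arrive at total rate at most $L$, and their compensated counts are orthogonal martingales with second moments at most $L$. By Doob's inequality, the fourth term therefore has mean at most $3sL+O_L(\|\mu\|_2)$. Averaging over $x$ and applying~\eqref{eq:atoms} and Lemma~\ref{lem:initial} completes the proof.
\end{proof}

\section{Networks with Random Connections}\label{sec:noisy}

\subsection{Normalization -- proof of Theorem~\ref{thm:escape}}

\begin{proof}[Proof of Theorem~\ref{thm:escape}]
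We show that $R=\{v:D_v<\infty\}$ satisfies~\eqref{eq:def}. For a random edge, Corollary~\ref{cor:flood} gives $D_u\preceq D_v$, and so $\EE\,Q(R,V\setminus R)\to0$.

Fix $\eps>0$ and take $L,s,\Gamma$ from Lemma~\ref{lem:local}. By~\eqref{eq:escape}, we can fix $\ell$ with $\Gamma\limsup_n\sqrt{\omega_{2\ell}}\le\eps$. Let $x_0,\ldots,x_\ell$ be a stationary random walk. Each of its steps, in either direction, is a random edge, so Corollary~\ref{cor:flood} yields
\[
D_{x_0}\preceq\dots\preceq D_{x_{\ell-1}}\preceq C_{x_\ell}^L
\qquad\text{and}\qquad
T_{x_\ell}^L\preceq D_{x_{\ell-1}}\preceq\dots\preceq D_{x_0}.
\]
Thus $x_\ell$ is a.a.s.\ synchronized with $D_{x_0}$. Lemma~\ref{lem:local}, with $\zeta_x=D_x$ and $e_x=1$, gives
\[
\EE\sum_x\pi(x)\big|P^\ell\one_{A\cap W}(x)-\rho\one_R(x)P^\ell\one_W(x)\big|\le2\eps+o(1).
\]
Moreover, $\one_R(x_0)=\one_R(x_\ell)$ a.a.s. Summing over all $x$, we get
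\[
\EE|\pi(A\cap W)-\rho\pi(R\cap W)|\le2\eps+o(1).
\]
Summing over $x\notin R$ with $W=V$, we get $\EE\pi(A\setminus R)\le2\eps+o(1)$. Since $\eps$ was arbitrary, the theorem follows.
\end{proof}

\subsection{Dense communities -- proof of Theorem~\ref{thm:communities}}

We first translate~\eqref{eq:escape} into the language of cuts. The proof takes level sets of the transition probabilities, as is standard in local Cheeger inequalities; see for example~\cite{ABS}.

\begin{lemma}\label{lem:cheeger}
If $\Delta=O(d)$ and~\eqref{eq:escape} fails, then the sequence has dense communities.
\end{lemma}

\begin{proof}
There is a constant $\delta>0$ such that, along a subsequence, $\omega_{j+1}\ge\delta$ for some $j=j(n)\to\infty$. For $w\in V$ put $f_w=P^jp_w$ and $g=(f_w+Pf_w)/2$. Both $\sum_vd_vg(v)$ and $\sum_vd_vp_w(v)^2$ are at most $\Delta^2$. Since $\lambda^{2j}(1+\lambda)^2(1-\lambda)/4\le1/j$ on $[-1,1]$, the spectral theorem gives
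\[
\sum_{\{u,v\}}p_{uv}(g(u)-g(v))^2\le\Delta^2/j.
\]
The set $\{g>\delta/16\}$ has volume $O(d^2)$. By the Cauchy--Schwarz inequality, the sum of $p_{uv}|g(u)-g(v)|$ over the pairs meeting this set is $O(d^2/\sqrt j)$. Averaging over the levels $y\in[\delta/16,\delta/8)$, we find a set $X_w=\{g>y\}$ of volume $O(d^2)$ whose boundary edges have total weight $O(d^2/\sqrt j)$. It contains $\{f_w\ge\delta/4\}$.

We select some of these sets greedily. Suppose that the union $Y$ of those selected so far has $\pi(Y)<\delta/16$. Let $B=Y\cup\{v:d_v<\delta d/16\}$, so that $\pi(B)\le\delta/8$. For all $v$ and $w$,
\[
Pf_w(v)\le\delta/4+P\one_B(v)+P\one_{X_w\setminus B}(v).
\]
Maximizing over $w$ and averaging over $v$ shows that $\sum_v\pi(v)\max_wP\one_{X_w\setminus B}(v)\ge5\delta/8$. Hence there are $v\notin B$ and $w$ with $P\one_{X_w\setminus B}(v)\ge\delta/2$. Then $X_w\setminus B$ has at least $\delta d_v/2$ vertices, and so has volume $\Omega(d^2)$. We select $X_w$.

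After $O(n/d)$ steps we have $\pi(Y)\ge\delta/16$, and the total boundary weight of the selected sets is $O(nd/\sqrt j)=o(nd)$. Removing from each set the earlier ones makes them disjoint, and at most doubles this weight.
\end{proof}

Next we show that isolated communities destroy normalization. We arrange that excitatory inputs start the cascade at once, so that their own signals have no time to act, while inhibitory inputs have time to be heard. This lemma does not require noise.

\begin{lemma}\label{lem:obstruction}
Let $\Delta=O(d)$. Suppose that, for some constant $\Gamma$, there are disjoint sets $V_i$ with $\vol(V_i)\le\Gamma d^2$, $\sum_i\pi(V_i)\ge1/\Gamma$ and $Q(V_i,V\setminus V_i)=0$. Then the sequence does not normalize.
\end{lemma}

\begin{proof}
\emph{The input.} Put $\alpha=1/(8\Gamma)$ and $\delta=\alpha^2/(4\Gamma)$. Call $v$ \emph{heavy} if $d_v\ge\alpha d$. Call it \emph{central} if it is heavy, lies in some $V_i$, and at least half of its degree comes from heavy vertices. The central vertices have measure at least $1/\Gamma-3\alpha\ge1/(2\Gamma)$.

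Each $V_i$ contains at most $\Gamma d/\alpha$ heavy vertices. So if $v\in V_i$ is central, then at least $\alpha d/4$ heavy vertices $u$ satisfy $p_{uv}\ge\delta$, and they form at least a fraction $\delta$ of the heavy vertices of $V_i$. Keep only the $O(n/d)$ sets $V_i$ that contain a central vertex. By averaging, we can choose $k$ distinct heavy \emph{seeds} in each of them so that
\[
W=\bigcup_i\{v\in V_i: p_{uv}\ge\delta\text{ for all $k$ seeds $u$ of }V_i\}
\]
has $\pi(W)=\Omega(1)$. The seeds have total measure $O(1/d)$, and we give them input times in $(0,1/n)$.

Sampling vertices with probability $d^{-1/2}$, we also find a set $S'$ with $\pi(S')\to0$ such that $\sum_{u\in S'}p_{uv}\ge d^{1/4}$ for all $v$ outside a set of measure $o(1)$. The vertices of $S'$ that are not seeds get input times in $(1,1+1/n)$. By~\eqref{eq:wald}, for every fixed $L$, a random vertex a.a.s.\ satisfies $T_v^L\le1+1/n$.

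For $v\in V_i$, let $\mathcal E_v$ be the event that all seeds of $V_i$ are excitatory. Let $Z_v^\circ$ be the sum of the signals that $v$ receives from the seeds by time $1$. In what follows, $(u,v)$ is a random edge with $v\in W$. As $\pi(W)=\Omega(1)$, Lemma~\ref{lem:flood} and Corollary~\ref{cor:flood} remain valid under this conditioning. Note that $u$ and $v$ lie in the same $V_i$.

\emph{Some seed is inhibitory.} In this case, the seeds are the only active vertices of $V_i$ before time $1$. For fixed $L>k$, a given vertex receives an $L$-signal during $[1,1+1/n]$ with probability at most $L/n$. Hence, up to an event of probability $o(1)$, the only signals that $u$ and $v$ receive in their initial phases come from seeds and arrive by time $1$. In particular, $Z_v(T_v^L)=Z_v^\circ$, and $C_u^L<\infty$ provided that $b_L(u)\ge2k$.

\emph{All seeds are excitatory.} Let $W^*$ be the set of $w\in W$ for which $\mathcal E_w$ holds. Let $W'$ be the set of $w\in W^*$ that have arcs from all $k$ seeds of their community. These satisfy $C_w^k\le1/n$. By Corollary~\ref{cor:flood}, for all fixed $L$ and $s$,
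\[
\EE\sum_x\pi(x)\one[T_x^L>s]\,P\one_{W'}(x)\to0.
\]
Given the signs, the vertices of $W^*$ belong to $W'$ independently, each with probability at least $\delta^k$. So $P\one_{W'}(x)$ has conditional mean at least $\delta^kP\one_{W^*}(x)$ and conditional variance at most $1/d_x$. The last display therefore holds with $W^*$ in place of $W'$, that is, $\Pr[\mathcal E_v,\,T_u^L>s]\to0$.

If $T_u^L\le s$, then $C_u^L\le s$, unless $b_L(u)<k$ or an $L$-signal reaches $u$ by time $s$. Thus
\[
\limsup_n\Pr[\mathcal E_v,\,C_u^L>s]\le\Pr[\mathrm{Bin}(L,\beta)<k]+Ls.
\]
The left side is non-increasing in $s$, so the term $Ls$ can be dropped. Since $T_v^{L'}\preceq C_u^L$ and $L$ is arbitrary, we get $\Pr[\mathcal E_v,\,T_v^{L'}>s]\to0$ for all fixed $L'$ and $s$. Hence on $\mathcal E_v$, up to an event of probability $o(1)$, the vertex $v$ receives no signal in its initial phase.

\emph{The contradiction.} The two cases show that $\limsup_n\Pr[C_u^L=\infty]\to0$ as $L\to\infty$. By Lemma~\ref{lem:flood}, $\limsup_n\Pr[P\one_A(v)<\eta]\to0$ as $\eta\to0$. If $R$ satisfies~\eqref{eq:def}, then
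\[
\sum_{x\notin R}\pi(x)P\one_A(x)\le Q(R,V\setminus R)+\pi(A\setminus R)\to0.
\]
It follows that $\pi(W\setminus R)\to0$, and therefore $\Pr[v\in A]\to\rho$.

On the other hand, $\EE\theta^{Z_v^\circ}=1$ by~\eqref{eq:mean} and the independence of the seeds, while
\[
\EE[\theta^{Z_v^\circ}\mid\mathcal E_v]\ge1+\delta(\theta-1)/2.
\]
Take $K$ and $L$ from Lemma~\ref{lem:end} for a small $\eps$. We have shown that a.a.s.\ $Y_v(T_v^L)$ equals $1$ on $\mathcal E_v$ and equals $\theta^{Z_v^\circ}$ otherwise. By~\eqref{eq:fate} and Lemma~\ref{lem:end},
\[
\Pr[v\in A]\le\rho\,\EE Y_v(T_v^L)+3\eps+o(1)\le\rho\big(1-(1-\tau)^k\delta(\theta-1)/2\big)+3\eps+o(1).
\]
For small $\eps$ this contradicts $\Pr[v\in A]\to\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:communities}]
Assume (i), and delete edges of total weight $o(nd)$. Suppose that the new networks have dense communities. Discard those whose volume was more than halved by the deletion; they have total volume $o(nd)$. The others are dense communities of the original networks, contrary to (i). So Lemma~\ref{lem:cheeger} and Theorem~\ref{thm:escape} apply to the new networks, and (ii) follows.

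If (i) fails, delete the edges leaving the communities and apply Lemma~\ref{lem:obstruction} along the subsequence.
\end{proof}

\subsection{Spatial networks -- proof of Theorem~\ref{thm:torus}}

Split each coordinate of the torus into intervals with between $r/4$ and $r/2$ elements. This gives a cubical grid of boxes, in which we ignore the adjacencies that wrap around. Vertices in equal or adjacent boxes are within distance $r$ of each other.

Call a box \emph{lit} if it contains at least $h=\lceil4k/p\rceil+1$ excitatory vertices of $A$. A lit box is contained in $R=\{v:D_v<\infty\}$. Call a box \emph{blocked} if it is not lit but is adjacent to a lit box.

\begin{lemma}\label{lem:blocked}
For every $\eps>0$ and all large $r$, the following holds for every $j$: any $j$ given boxes are all blocked with probability at most $\eps^j$.
\end{lemma}

\begin{proof}
Let $\Gamma\ge2k/(1-\tau)$ be a large constant. For a vertex $v$, list the other vertices of $A$ within distance $r$ of $v$ as $w_1,w_2,\ldots$, in order of activation. Call $v$ \emph{regular} if every initial segment of this list of length $l\ge\Gamma$ contains at least $(1-\tau)l/2$ excitatory vertices. Every blocked box is of at least one of the following types.
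\begin{enumerate}[(1)]
\item It has at least $\Gamma$ active vertices, and fewer than $h$ of the first $\Gamma$ are excitatory.
\item At least half of its vertices are not regular.
\item It has fewer than $\Gamma$ active vertices, more than half of its vertices are regular, and all their lists contain at least $k$ excitatory vertices.
\end{enumerate}
Among the $j$ boxes, we can fix $\Omega(j)$ whose $r$-neighborhoods are disjoint. If these are all blocked, then a third of them share a type. By a union bound, it suffices to prove the following for any $\delta>0$, with suitable $\Gamma$ and all large $r$: any $i$ boxes with disjoint $r$-neighborhoods all have a given type with probability at most $\delta^i$.

For disjoint vertex sets, the signs in order of activation are initial segments of independent i.i.d.\ sequences. This settles type (1) for large $\Gamma$. For type (2), pick a uniform vertex in each box. If all boxes have type (2), then all the picked vertices are irregular with probability at least $2^{-i}$. For large $\Gamma$, the latter event has probability at most $(\delta/2)^i$.

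For type (3), we use the filtration generated by all signs and by the activation times so far. For $v\notin S$, let $F_v(t)$ be the probability that $v$ would be active by time $t$ if its incoming arcs and their delays were resampled, with the signs and activation times of the other vertices kept fixed. This is a continuous adapted process. Given the signs, the families of incoming arcs and delays of different vertices are independent. Prescribing the activation times up to $t$ imposes a separate condition on each family, and for an inactive vertex this condition is just that it has not been activated. Hence $\one[t_v\le t]$ has compensator $-\log(1-F_v(\min\{t,t_v\}))$.

We claim that $F_v(\infty)\ge q$ for some $q=q(\Gamma)>0$, whenever $v$ is regular and its list contains at least $k$ excitatory vertices. The first $k$ of these are among the first $\Gamma$ entries. With probability at least $p^k(1-\gamma p)^\Gamma$, these $k$ vertices have resampled arcs to $v$, while no inhibitory vertex among the first $\Gamma$ entries does. By regularity and the Chernoff bound, there is a constant $\Gamma'$ such that, independently and with probability at least $1/2$, the following holds. For all $l\ge\Gamma'$ up to the length of the list, at least $p(1-\tau)l/4$ of $w_{\Gamma+1},\ldots,w_l$ are excitatory and have an arc to $v$. On these events, until $k$ signals have arrived, excitatory signals make up at least a constant fraction of the pending ones. So the first $k$ signals are all excitatory with constant probability, which proves the claim.

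Let $X(t)$ count the active vertices outside $S$ in our $i$ boxes, and let $H(t)$ be its compensator. Since $X$ has unit jumps and $H$ is continuous, $2^{-X}e^{H/2}$ is a non-negative local martingale. If all the boxes have type (3), then $X(\infty)<i\Gamma$, and their inactive regular vertices give $H(\infty)\ge iq((r/4)^m/2-\Gamma)$. By Markov's inequality, this has probability at most $\delta^i$ for large $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
For fixed $j$ and large $N/r$, a walk of $j$ steps does not wrap around the torus. The increments of its first coordinate are i.i.d., are bounded by $r$, and have variance $\Theta(r^2)$. By the Berry--Esseen theorem, this coordinate ends in any given interval of length $2r$ with probability $O(j^{-1/2})$. So~\eqref{eq:escape} holds. By the proof of Theorem~\ref{thm:escape}, it remains to show that each box $y$ is lit with probability $1-o(1)$, uniformly in $y$.

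There is a box $x$ in which the number of input vertices tends to infinity, and it is a.a.s.\ lit. Suppose that $x$ is lit and $y$ is not. We use the following fact~\cite{DP,Timar}: if $\mathcal C$ is a connected subset of a cubical grid, then its outer boundary within any component of its complement is $*$-connected, that is, connected when diagonal steps are allowed. Applied to the component of lit boxes containing $x$, this gives a $*$-connected set of blocked boxes that meets every path from $x$ to $y$.

If this set has $j$ elements, then it comes within distance $j$ of $x$ or $y$. Otherwise it would lie in a proper subcube of side $j$ that avoids both, and the complement of such a subcube is connected because $m\ge2$. There are $e^{O(j)}$ sets with these properties. By Lemma~\ref{lem:blocked}, one of them is entirely blocked with probability at most $\sum_{j\ge1}e^{O(j)}\eps^j$, which is arbitrarily small.
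\end{proof}

\section{Deterministic Graphs}\label{sec:graphs}

Without noise, the second statement of Lemma~\ref{lem:flood} is not available. Instead we use the vertices whose first $k$ active neighbors are all excitatory, since they satisfy $C_x^L=T_x^k$. We show that in a graph with few four-cycles these vertices form a fair sample.

\subsection{A sampling lemma}

Let $e_x(t)=\beta^{k-\min\{N_x(t),k\}}$ if the first $\min\{N_x(t),k\}$ active neighbors of $x$ are all excitatory, and $e_x(t)=0$ otherwise. This is a martingale with values in $[0,1]$ that starts at $\beta^k$. Put $e_x=e_x(\infty)$.

Let $G$ be the adjacency matrix. If $\Delta=O(d)$ and there are $o(nd^3)$ four-cycles, then $\operatorname{tr}G^4=o(nd^3)$. Since $\operatorname{tr}G^4\ge d^4$, this also forces $n/d\to\infty$. The net argument in the next proof is in the spirit of subspace enumeration~\cite{ABS}.

\begin{lemma}\label{lem:sample}
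Suppose that $\Delta=O(d)$ and $\operatorname{tr}G^4=o(nd^3)$. Then $\omega_2\to0$. Moreover, for every fixed Lipschitz function $\Psi\colon[0,1]^3\to[0,1]$,
\[
\sup_{f_1,f_2,f_3\colon V\to[0,1]}\Big|\sum_x\pi(x)(e_x-\beta^k)\,\Psi\big(Pf_1(x),Pf_2(x),Pf_3(x)\big)\Big|\to0
\]
in probability.
\end{lemma}

\begin{proof}
We have $(G^3)_{vw}^2\le(G^4)_{vv}(G^2)_{ww}\le\Delta(G^4)_{vv}$. Discarding the two-step walks whose first or second vertex has degree below $\delta d$, we get
\[
\omega_2\le2\delta+\frac1{\delta^2d^2}\Big(\Delta\sum_v\pi(v)(G^4)_{vv}\Big)^{1/2}=2\delta+o(1)
\]
for every $\delta>0$.

Next fix a function $\psi\colon V\to[0,1]$. When $w$ is activated, the martingale $\sum_x\pi(x)\psi(x)e_x(t)$ changes by at most $y_w$, the measure of those neighbors of $w$ that had fewer than $k$ active neighbors. The bound $y_w$ is known before $\sigma_w$ is revealed. Also $y_w\le\Delta^2/(nd)$ and $\sum_wy_w\le k$, so $\sum_wy_w^2=O(d/n)$. The Azuma--Hoeffding inequality with predictable bounds gives
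\begin{equation}\label{eq:azuma}
\Pr\Big[\Big|\sum_x\pi(x)\psi(x)(e_x-\beta^k)\Big|>\delta\Big]\le2e^{-\Omega(\delta^2n/d)}.
\end{equation}

Use the norm $\|f\|^2=\frac1n\sum_vf(v)^2$. The matrix $G/d$ has norm $O(1)$, and it has only $o(n/d)$ eigenvalues of absolute value at least $\delta$. For $f\colon V\to[0,1]$, the vector $Gf/d$ is thus within $\delta$ of a ball of bounded radius in a fixed space of dimension $o(n/d)$. So these functions $f$ can be split into $e^{o(n/d)}$ classes such that, within each class,
\[
\sum_x\pi(x)|Pf(x)-Pf'(x)|\le\|G(f-f')/d\|\le4\delta.
\]
Choose a representative of each class, and apply~\eqref{eq:azuma} to $\psi=\Psi(Pf_1,Pf_2,Pf_3)$ for all triples of representatives. By a union bound, the supremum is a.a.s.\ $O_\Psi(\delta)$.
\end{proof}

\subsection{Four-cycles -- proof of Theorem~\ref{thm:graphs}}

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
Assume (i). This condition and $\Delta=O(d)$ both pass to spanning subgraphs with $\Omega(nd)$ edges, so it suffices to treat the graphs themselves. All limits of random quantities below are in probability.

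Let $(x,v)$ be a random edge. For every fixed $L\ge k$, Corollary~\ref{cor:flood} gives $T_x^k\preceq C_v^L$ and $T_v^L\preceq C_x^k$. If $e_x>0$, then $C_x^k=T_x^k$. So a.a.s.\ either $e_x=0$ or $v$ is synchronized with $T_x^k$. Since $\omega_2\to0$, Lemma~\ref{lem:local} with $\ell=1$ shows that, for every $W$,
\[
\sum_x\pi(x)e_x\big|P\one_{A\cap W}(x)-\rho\one[T_x^k<\infty]P\one_W(x)\big|\to0.
\]
Write $f=P\one_A$. Using this for $W$ and for $V$, we see that the two functions
\[
\min\{f,|f-\rho|\}\qquad\text{and}\qquad|P\one_{A\cap W}-f\cdot P\one_W|
\]
have vanishing sums with respect to the weights $\pi(x)e_x$. By Lemma~\ref{lem:sample}, the same is true with respect to $\pi$. With $R=\{x:f(x)\ge\rho/2\}$, we obtain
\begin{equation}\label{eq:localdensity}
\sum_x\pi(x)|f(x)-\rho\one_R(x)|\to0\qquad\text{and}\qquad\pi(A\cap W)-\rho\,Q(R,W)\to0.
\end{equation}

Now we bound the boundary of $R$. Suppose that $e_x>0$, $T_x^k<\infty$ and $v\notin R$. For any $\eta>0$, either $\eta\le f(v)<\rho/2$ or $C_x^k<\infty=U_v^\eta$. By~\eqref{eq:localdensity} and Lemma~\ref{lem:flood}, this situation has probability $o(1)$. If $T_x^k=\infty$, then $f(x)\le k/d_x$. Together, these facts give
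\[
\sum_x\pi(x)e_x\,f(x)\,P\one_{V\setminus R}(x)\to0.
\]
Lemma~\ref{lem:sample} again lets us drop $e_x$, and so $Q(R,V\setminus R)\to0$. Finally,
\[
|Q(R,W)-\pi(R\cap W)|\le Q(R,V\setminus R)
\quad\text{and}\quad
\pi(A\setminus R)\le\sum_{x\notin R}\pi(x)f(x)+Q(R,V\setminus R).
\]
Thus~\eqref{eq:localdensity} implies~\eqref{eq:def}.

Conversely, suppose that along a subsequence there are at least $\delta nd^3$ four-cycles, for some constant $\delta>0$. We remove vertex sets one at a time. As long as at least $\delta nd^3/2$ four-cycles remain, some edge $uv$ of the remaining graph lies in at least $4\delta d^2$ of them. The remaining neighbors of $u$ and $v$ then form a set $V_i$ of at most $2\Delta$ vertices that spans at least $2\delta d^2$ edges. Removing $V_i$ destroys at most $2\Delta^4$ four-cycles, so we obtain $\Omega(n/d)$ disjoint sets of this kind. The edges inside them form a spanning subgraph with $\Omega(nd)$ edges. By Lemma~\ref{lem:obstruction}, it does not normalize.
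\end{proof}

\end{document}
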